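\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\stmt}[2]{\vspace{3mm}\noindent{\bf #1.} {\em #2}\vspace{3mm}}

\begin{document}

\title{On the degrees of the coefficients in difference equations\\
of infinite order for orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider all equations $\sum_iA_i(x)\Delta^iy=\lambda_ny$ satisfied by an arbitrary system of orthogonal polynomials. We prove that either the operator has finite order, or $\deg A_i$ grows exactly at the rate $1-2/d$ for an integer $d\ge3$, or $\deg A_i\ge i-O(1)$ infinitely often. In particular, infinite order forces $\deg A_i\ge(i+2)/3$ infinitely often, and this is sharp. We characterize the systems for which one of the first two cases occurs. For the Charlier weight with any finite number of point masses we construct a difference equation, and we show that every equation has $\deg A_i\ge i-2$ infinitely often.
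\end{abstract}

\section{Introduction}

In \cite{BK} H. Bavinck and R. Koekoek answered a question of R.A. Askey for the Charlier weight with an extra mass $N$ at the origin. They proved that the orthogonal polynomials satisfy exactly one equation of the form
\begin{equation}\label{BK}
N\sum_{i=0}^\infty A_i(x)\Delta^iy+x\Delta\nabla y+(a-x)\Delta y+ny=0,
\end{equation}
where only the constant $A_0$ depends on $n$. Its order is infinite because $\deg A_i=i$ for infinitely many $i$. The Meixner weight is treated in \cite{BH}. Equations of this type for more general weights with one or two perturbations were obtained in \cite{B1,B2,JKY}.

In \cite{D} A.J. Dur\'an found difference equations of finite order greater than two, by multiplying the classical weights by polynomials; see also \cite{DI}. In \cite{CS} K. Castillo and B. Shapiro classified the orthogonal polynomials which satisfy a differential equation of finite order.

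Every polynomial system satisfies many equations of infinite order \cite{S}. For orthogonal polynomials such equations were studied by H.L. Krall and I.M. Sheffer \cite{KS}. The proof in \cite{BK} suggests measuring them by the growth of $\deg A_i$.

In this paper we determine all possible rates of growth, for all orthogonal polynomials and all eigenvalues (theorem 2). They are
$$\limsup_{i\to\infty}\frac{\deg A_i}{i}\in\Big\{0,\frac13,\frac12,\frac35,\frac23,\ldots\Big\}\cup\{1\},$$
and the rate $0$ occurs only for differential or difference operators of finite order. We also give a necessary and sufficient condition for the existence of an equation with rate less than $1$ (theorem 3).

For the Charlier weight we extend both theorems of \cite{BK}. Theorem 1 gives the equation for any number of masses. Theorem 4 shows that, for arbitrary masses at arbitrary points, every equation has rate $1$, whether or not it has the form (\ref{BK}). Theorem 5 is a version of this for any weight which has a difference equation of finite order.

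Some of our tools come from the theory of bispectral operators. Formal eigenfunctions with rational coefficients and iterated commutators are used in \cite{DG,W}, and algebras of operators possessing an adjoint in \cite{CY}. For operators of finite order, the rationality of the recurrence coefficients and a weighted estimate of their growth appear in \cite{CS}.

\section{Definitions and notations}

Let $u$ be a regular linear functional on $\C[x]$. Thus there are monic polynomials $P_n$ of degree $n$ with $\langle u,P_mP_n\rangle=h_n\delta_{mn}$ and $h_n\ne0$. Positivity is not assumed. We have
$$xP_n=P_{n+1}+\beta_nP_n+\gamma_nP_{n-1},\qquad \gamma_0=0,\quad \gamma_n=h_n/h_{n-1}\quad(n\ge1).$$
Write $P_n=\sum_kp_k(n)x^{n-k}$, where $p_k(n)=0$ for $k<0$ and for $k>n$. Then
\begin{equation}\label{coef}
p_k(n+1)-p_k(n)=-\beta_np_{k-1}(n)-\gamma_np_{k-2}(n-1).
\end{equation}
Put $K_n(x,y)=\sum_{j\le n}P_j(x)P_j(y)/h_j$. If $u+N\delta_c$ is regular, its monic orthogonal polynomials are given by the familiar formula
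\begin{equation}\label{mass}
P_n^N(x)=P_n(x)-\frac{NP_n(c)}{1+NK_{n-1}(c,c)}K_{n-1}(x,c).
\end{equation}
The Charlier functional is $\langle\mu,f\rangle=\sum_{x\ge0}e^{-a}a^xf(x)/x!$, where $a>0$. Its monic polynomials $C_n$ have $\beta_n=n+a$ and $\gamma_n=an$.

Let $\partial=d/dx$, $\theta=x\partial$, $S_hf(x)=f(x+h)$, $\Delta=S_1-1$ and $\nabla=1-S_{-1}$. An {\em eigenoperator} is a linear map $L$ with $LP_n=\lambda_nP_n$ for all $n$, where $(\lambda_n)$ is not constant. It has unique expansions
$$L=\sum_{i=0}^\infty A_i(x)\Delta^i=\sum_{i=0}^\infty B_i(x)\partial^i,\qquad \deg A_i,\ \deg B_i\le i.$$
Since $\Delta=e^\partial-1$, the polynomial $A_i-B_i$ is a linear combination of $B_0,\ldots,B_{i-1}$, and also of $A_0,\ldots,A_{i-1}$. Hence our statements on degrees are the same for both expansions. They also hold for the expansions in $\Delta^{k_i}\nabla^{i-k_i}$ used in \cite{BK}.

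We say that $L$ has {\em finite order} if it is a differential operator $\sum_{i\le r}B_i\partial^i$ or a difference operator $\sum_{|j|\le r}\alpha_j(x)S_{jh}$ with some step $h\in\C\setminus\{0\}$. We call $L$ {\em tame} if $i-\deg A_i\to\infty$. An operator of finite order has coefficients of bounded degree, so it is tame.

Let $B_{ik}$ be the coefficient of $x^{i-k}$ in $B_i$. Then
\begin{equation}\label{ell}
Lx^n=\sum_{k\ge0}\ell_k(n)x^{n-k},\qquad \ell_k(n)=\sum_{i\ge k}B_{ik}\,n(n-1)\cdots(n-i+1).
\end{equation}
So $L$ is tame if and only if each $\ell_k$ is a polynomial on $\{0,1,2,\ldots\}$. The equation $LP_n=\lambda_nP_n$ reads $\lambda_n=\ell_0(n)$ and
\begin{equation}\label{tri}
\big(\ell_0(n)-\ell_0(n-k)\big)p_k(n)=\sum_{j=0}^{k-1}\ell_{k-j}(n-j)p_j(n).
\end{equation}
This holds also for $k>n$, whatever values the $\ell_j$ are given at negative integers.

A sequence is {\em eventually rational} if it agrees with a rational function for all large $n$. If $\ell_0,\ldots,\ell_k$ are polynomials, then $p_0,\ldots,p_k$ are eventually rational by (\ref{tri}). If $k\ge2$, then by (\ref{coef}) the same is true of $\beta_n$ and $\gamma_n$, and we denote the rational functions by $\beta$ and $\gamma$.

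For tame $L$ put $\lambda=\ell_0$, and let $r_k$ be the rational function which eventually agrees with $p_k$. The $r_k$ satisfy (\ref{coef}) and (\ref{tri}) identically. Hence the formal series
\begin{equation}\label{psi}
\psi(\nu)=\sum_{k=0}^\infty r_k(\nu)x^{\nu-k},\qquad r_0=1,
\end{equation}
satisfies $L\psi(\nu)=\lambda(\nu)\psi(\nu)$, where $L=\sum_kx^{-k}\ell_k(\theta)$, and
\begin{equation}\label{rec}
x\psi(\nu)=\psi(\nu+1)+\beta(\nu)\psi(\nu)+\gamma(\nu)\psi(\nu-1).
\end{equation}

The degree of a rational function or of a Laurent series in $x^{-1}$ is its order of growth at infinity. We write $[x^j]f$ for the coefficient of $x^j$ in $f$, and $\Res f=[x^{-1}]f$.

\section{The Charlier weight with several point masses}

Let $c_1,\ldots,c_s$ be distinct real numbers and let $N_1,\ldots,N_s\ge0$. Let $P_n^N$ be the monic orthogonal polynomials for $\mu+\sum_jN_j\delta_{c_j}$. In this section $K_k$ is the Charlier kernel, and $R_kf$ denotes $f$ minus its $\mu$-orthogonal projection on the polynomials of degree at most $k$. For $J\subset\{1,\ldots,s\}$ put $N_J=\prod_{j\in J}N_j$ and
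$$D_Jf(x)=\sum_{k=0}^\infty\det\begin{pmatrix}R_kf(x)&K_k(x,c_j)\\R_kf(c_i)&K_k(c_i,c_j)\end{pmatrix}_{i,j\in J},\qquad
\tau_k=\det\big(\delta_{ij}+N_jK_k(c_i,c_j)\big)_{i,j=1}^s.$$
The sum is finite for each polynomial $f$. Since $D_\emptyset C_n=nC_n$, we have $D_\emptyset=-x\Delta\nabla-(a-x)\Delta$. The coefficient of $\Delta^i$ in $D_J$ is $\sum_{k\le i}\binom{-x}{i-k}D_J\binom xk$, as one sees by applying $D_J$ to $(1+t)^x$.

\stmt{Theorem 1}{The polynomial $y=P_n^N$ satisfies
$$-\sum_{J\ne\emptyset}N_JD_Jy+x\Delta\nabla y+(a-x)\Delta y+(\tau_0+\cdots+\tau_{n-1})y=0.$$
Suppose that no $c_j$ is a zero of a Charlier polynomial. Then the $D_J$ with $J\ne\emptyset$ are the only operators annihilating $1$ such that, for all $N$, the $P_n^N$ are eigenfunctions of $D_\emptyset+\sum_{J\ne\emptyset}N_JD_J$.}

For $s=1$ and $c_1=0$ this is theorem 1 of \cite{BK}.

\vspace{3mm}\noindent{\bf Proof.} Let $R_k^N$ be the analogue of $R_k$ for the perturbed weight. Orthogonality gives
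$$R_k^Nf(x)=R_kf(x)-\sum_jN_jK_k(x,c_j)R_k^Nf(c_j).$$
Put $x=c_1,\ldots,c_s$ and use Cramer's rule. This shows that $\tau_kR_k^Nf(x)$ is the sum over $J$ of $N_J$ times the determinant in the definition of $D_J$. Hence $\sum_JN_JD_J=\sum_k\tau_kR_k^N$. The equation follows, since $R_k^NP_n^N$ equals $P_n^N$ for $k<n$ and $0$ for $k\ge n$.

Suppose that $(D_J')$ is a second family, and take a minimal $J$ with $M=D_J'-D_J\ne0$. If $N_j>0$ exactly for $j\in J$, then all $P_n^N$ are eigenfunctions of $M$. The eigenvalues $\xi_n=[x^n]Mx^n$ do not depend on $N$. By continuity the same holds for $N=0$, and for a single mass at $c_j$ with $j\in J$. In the latter case $P_n^N$ has a nonzero component along $C_{n-1}$, by (\ref{mass}). So $\xi_n=\xi_{n-1}=\cdots=\xi_0=0$, and $M=0$. This contradiction proves theorem 1.

\section{The degrees of the coefficients}

We return to an arbitrary regular functional. If $L$ is not tame, there is a $k$ with $\deg A_i\ge i-k$ infinitely often. The remaining case is described by our main result.

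\stmt{Theorem 2}{Let $L$ be a tame eigenoperator. Put $m=\deg\lambda$ and $d=\max(2,2\deg\beta,\deg\gamma)$. Then
\begin{equation}\label{bound}
\deg A_i\le i-\frac{2(i-m)}{d}\qquad\mbox{for all }i.
\end{equation}
If $d=2$, then $L$ has finite order. If $d\ge3$, then equality holds in (\ref{bound}) for infinitely many $i$.}

Every pair $(m,d)$ occurs for a positive measure. Indeed, let $\beta_n$ and $\gamma_n$ be polynomials in $n$, with $\gamma_0=0$. Then (\ref{coef}) shows that each $p_k(n)$ is a polynomial on $\{0,1,2,\ldots\}$. By (\ref{tri}), every nonconstant polynomial $\lambda$ gives a tame eigenoperator. Now take $\beta_n=0$, $\gamma_n=n^d$ and $\lambda_n=n^m$. The pair $m=1$, $d=3$ is extremal, and we obtain:

\stmt{Corollary}{An eigenoperator which is not of finite order has $\deg A_i\ge(i+2)/3$ for infinitely many $i$. There is such an operator with $\deg A_i\le(i+2)/3$ for all $i$.}

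The existence of a tame eigenoperator can be read off from the polynomials.

\stmt{Theorem 3}{The system $\{P_n\}$ has a tame eigenoperator if and only if there are a series (\ref{psi}) with rational coefficients $r_k$, an integer $\sigma$ and constants $\kappa_n$ with the following property. For all large $n$, no $r_k$ has a pole at $n$ or at $\sigma-n$, and
\begin{equation}\label{HC}
P_n=\psi(n)+\kappa_n\psi(\sigma-n).
\end{equation}}

Thus $\{P_n\}$ satisfies a differential or difference equation of finite order if and only if (\ref{HC}) holds, $\beta_n=O(n)$ and $\gamma_n=O(n^2)$.

Finally we apply these results to point masses.

\stmt{Theorem 4}{Let $v\ne0$ be a finite linear combination of values and derivatives at complex points, and suppose that $u=\mu+v$ is regular. Then $\beta_n$ and $\gamma_n$ are not both eventually rational. Consequently every eigenoperator has $\deg A_i\ge i-2$ for infinitely many $i$.}

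\stmt{Theorem 5}{Let $u$ have a difference operator of finite order as an eigenoperator, and let $c\in\C$. Then there is at most one $N\ne0$ for which $u+N\delta_c$ is regular and has a tame eigenoperator.}

One such value can occur. The Meixner weight $t^x$ on $\{0,1,2,\ldots\}$, with mass $1/t$ added at $-1$, is a multiple of a translate of itself.

\section{Proof of theorem 2}

Fix $\eta\ge1$. We say that a series $f=\sum_{k\ge0}f_k(\nu)x^{-k}$ with rational coefficients has {\em weight} $w$ if $\deg f_k\le w+k\eta$ for all $k$. Its {\em symbol} is obtained by keeping only the term with $\nu^{w+k\eta}$ in the expansion of each $f_k$ at infinity.

In a product the weights add and the symbols multiply. The operator $\theta$ preserves the weight, and a shift of $\nu$ preserves both weight and symbol. For $w>0$, the series $f$ has weight $w$ if and only if $f(\nu+1)-f(\nu)$ has weight $w-1$. The symbol of this difference is the $\nu$-derivative of the symbol of $f$.

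Take $\eta=d/2$, and put $\beta_*=\lim\beta(\nu)/\nu^\eta$ and $\gamma_*=\lim\gamma(\nu)/\nu^d$. Note that $\beta_*=0$ if $d$ is odd. By (\ref{rec}), the series $R(\nu)=\psi(\nu+1)/(x\psi(\nu))$ satisfies
$$R(\nu)=1-\frac{\beta(\nu)}x-\frac{\gamma(\nu)}{x^2R(\nu-1)}.$$
By induction on the coefficients, $R$ has weight $0$. If $z/x$ is its symbol, then
$$z^2-(x-\beta_*\nu^\eta)z+\gamma_*\nu^d=0.$$

Now let $Y=\theta\psi/\psi=\nu+O(x^{-1})$. The difference $Y(\nu+1)-Y(\nu)=1+\theta R/R$ has weight $0$, and its symbol is
$$\frac{\theta z}{z}=\frac{x}{\sqrt{(x-\beta_*\nu^\eta)^2-4\gamma_*\nu^d}}.$$
So $Y$ has weight $1$. Its symbol at $x=1$ is the formal power series
\begin{equation}\label{y}
y(\nu)=\int_0^\nu\frac{dt}{\sqrt{\Omega(t)}},\qquad \Omega(t)=1-2\beta_*t^\eta+(\beta_*^2-4\gamma_*)t^d.
\end{equation}

Dividing $L\psi=\lambda\psi$ by $\psi$ we find
$$\lambda(\nu)=\sum_{k\ge0}x^{-k}\ell_k(Y+\theta)1.$$
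The $k$th term begins with $x^{-k}\ell_k(\nu)$ and has weight $\deg\ell_k-k\eta$. If all earlier terms have weight $m$, then comparison of the coefficients of $x^{-k}$ gives $\deg\ell_k\le m+k\eta$. So this inequality holds for all $k$. By (\ref{ell}) we have $B_{ik}=0$ for $i>m+k\eta$, which proves (\ref{bound}).

Next we take symbols in weight $m$. Let $b$ be the leading coefficient of $\lambda$, and let $F$ be the inverse series of $y$. Then
\begin{equation}\label{F}
\sum_kB_{m+k\eta,k}\,t^{m+k\eta}=bF(t)^m,\qquad F'^2=\Omega(F),\quad F(t)=t+O(t^2),
\end{equation}
where $k$ runs over the values for which $k\eta$ is an integer.

Let $d\ge3$. Then $(\beta_*,\gamma_*)\ne(0,0)$, and so $\deg\Omega\ge2$. If $F^m$ were a polynomial, we could continue $F$ analytically along a path to infinity, with $F\to\infty$ and $F'/F\to0$. This contradicts $(F'/F)^2=\Omega(F)/F^2$. So (\ref{F}) has infinitely many nonzero terms. Each of them gives equality in (\ref{bound}) for $B_i$. The bound is strictly increasing in $i$, so equality holds for $A_i$ as well.

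\vspace{3mm}

Let $d=2$, so that $\deg B_i\le m$ for all $i$. Let ${\cal E}_j$ be the space of operators $\sum_{k\le j}x^kf_k(\partial)$, where the $f_k$ are formal power series. Let ${\cal F}_j$ consist of those $M\in{\cal E}_j$ which have an adjoint $M^*\in{\cal E}_j$ for the form $\langle u,fg\rangle$. Then ${\cal F}_i{\cal F}_j\subset{\cal F}_{i+j}$, $x\in{\cal F}_1$ and $L=L^*\in{\cal F}_m$.

Suppose that the coefficients of $x^k\partial^i$ with $i\le k\le j$ vanish in both $M$ and $M^*$. Then both operators lower the degree. So $\langle u,P_kMP_n\rangle=0$ for all $k$ and $n$, and $M=0$. Hence
\begin{equation}\label{dim}
\dim{\cal F}_j\le(j+1)(j+2).
\end{equation}

The map $\ad M=Mx-xM$ replaces each $f_k$ by $f_k'$. It satisfies $(\ad M)^*=-\ad M^*$, so it acts on the finite-dimensional space ${\cal F}_m$. Decomposing $L$ into generalized eigenvectors of $\ad$, we obtain a finite sum
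$$L=\sum_hM_hS_h,\qquad M_hS_h\in{\cal F}_m,$$
where the $M_h$ are nonzero differential operators of finite order with polynomial coefficients. For each $h$ which occurs, a suitable power of $\ad-h$ produces a nonzero $T_h\in{\cal F}_m$ which is a polynomial times $S_h$. Its adjoint is an eigenvector of $\ad$ with eigenvalue $-h$, so it is a polynomial times $S_{-h}$.

By (\ref{dim}) there is no pair $T,T'\in\bigcup_j{\cal F}_j$ for which all products $x^iT^kT'^{\,l}$ are linearly independent, since this would make $\dim{\cal F}_j$ grow at least cubically. If two shifts $h,h'$ which occur were independent over $\mathbb Q$, then $T_h,T_{h'}$ would be such a pair. If some $h\ne0$ occurred and some $M_{h'}$ had positive order, then $T_h$ and the differential operator $T_{h'}^*M_{h'}S_{h'}$ would be such a pair.

So either only $h=0$ occurs, or all $M_h$ are polynomials and the shifts are integer multiples of one step. This proves theorem 2.

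\section{Proof of theorem 3}

{\bf Necessity.} Let $L$ be tame and let $\psi$ be as in section 2. Comparison of the two leading terms of $\lambda$ shows that there is an integer $\sigma$ with the following property: if $n\ne n'$ are integers, $|n|$ is large and $\lambda(n)=\lambda(n')$, then $m$ is even and $n+n'=\sigma$.

The $r_k$ are computed recursively from (\ref{tri}), by division by $\lambda(\nu)-\lambda(\nu-k)$. At a large negative integer none of these factors vanishes. At a large positive integer $n$ only the factor with $k=2n-\sigma$ can vanish, and its zero is simple because $\lambda'(n)\ne\lambda'(\sigma-n)$. In that case $r_j(n)=p_j(n)$ for $j<k$, so the right-hand side of (\ref{tri}) vanishes at $n$ too. Hence no $r_k$ has a pole at $n$.

The series $P_n-\psi(n)$ has degree less than $n$ and is annihilated by $L-\lambda(n)$. A nonzero series with these properties has degree $\sigma-n$, and is then a multiple of $\psi(\sigma-n)$. This proves (\ref{HC}).

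\vspace{3mm}

For the converse we need two lemmas. The second part of the first one is a form of Serret's theorem on continued fractions with equal tails. Consider a nonzero solution $(f_n)_{n\ge H}$ in $\C((x^{-1}))$ of a recurrence
$$xf_n=\alpha_nf_{n+1}+\alpha_n'f_n+\alpha_n''f_{n-1}\qquad(n>H),$$
with complex coefficients and $\alpha_n\alpha_n''\ne0$. We call it {\em minimal} if $\deg f_{n+1}=\deg f_n-1$ for all $n$.

\stmt{Lemma 1}{(a) A solution which is not minimal has $\deg f_{n+1}=\deg f_n+1$ for all large $n$. Consecutive terms of a minimal solution are linearly independent over $\C(x)$.

(b) Suppose that minimal solutions $(f_n)$ and $(g_n)$ of two such recurrences generate the same $\C[x]$-module. Then there are an integer $s$ and constants $\rho_n\ne0$ such that $g_n=\rho_nf_{n+s}$ for all large $n$.}

\noindent{\bf Proof.} (a) If $\deg f_n\ge\deg f_{n-1}$ for one $n$, then the degree increases by one at every later step. Otherwise it decreases at every step, and the recurrence shows that it decreases by one. If two consecutive terms were dependent, all $f_n$ would be polynomial multiples of one series, and their degrees would be bounded below.

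(b) The module is free of rank two, and any two consecutive terms of either solution form a basis. Let $[\cdot,\cdot]$ be the determinant in a fixed basis, and fix an element $p\ne0$ of the module. Then
\begin{equation}\label{pl}
[f,g]\,p=[p,g]f-[p,f]g.
\end{equation}
The polynomials $[p,f_n]$ form a nonzero solution of the first recurrence, so their degrees eventually increase by one at each step. Also $[f_n,f_{n+1}]$ is a nonzero constant. Hence (\ref{pl}) gives $\deg[p,f_n]+\deg f_n=\deg p-1$ for large $n$. The same holds for $g_n$.

Choose $s$ with $\deg g_n=\deg f_{n+s}$. By (\ref{pl}), the series $[f_{n+s},g_n]\,p$ has degree less than $\deg p$, so the polynomial $[f_{n+s},g_n]$ is zero. Since $f_{n+s}$ and $g_n$ each belong to a basis, they differ by a constant factor. This proves lemma 1.

\vspace{3mm}

Now assume (\ref{HC}). For each $k$ we have $p_k(n)=r_k(n)$ for large $n$. So $\beta_n$ and $\gamma_n$ are eventually rational, $\gamma\not\equiv0$, and (\ref{rec}) holds.

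Call $\omega\in\C$ a {\em centre} if
$$\beta(\omega-\nu)=\beta(\nu),\qquad\gamma(\omega-\nu)=\gamma(\nu+1).$$
There is at most one centre, unless $\beta$ and $\gamma$ are both constant.

The conditions $\Res\psi(\nu+j)\psi^*(\nu)=\delta_{j0}$ for $j\in\Z$ determine recursively a series $\psi^*(\nu)=\sum_{k\ge0}r_k^*(\nu)x^{-\nu-1-k}$ with rational coefficients and $r_0^*=1$. By duality,
\begin{equation}\label{drec}
x\psi^*(\nu)=\psi^*(\nu-1)+\beta(\nu)\psi^*(\nu)+\gamma(\nu+1)\psi^*(\nu+1).
\end{equation}

Fix $\nu_0\in\C$. For $n\in\Z$ put
$$\psi_n=\sum_kr_k(\nu_0+n+\eps)x^{n-k},\qquad\psi_n^*=\sum_kr_k^*(\nu_0+n+\eps)x^{-n-1-k},$$
and $b_n=\beta(\nu_0+n+\eps)$, $g_n=\gamma(\nu_0+n+\eps)$. Such an expression is {\em regular} if none of its coefficients has a pole at $\eps=0$. A bar then denotes its value at $\eps=0$.

\stmt{Lemma 2}{The orders of the poles of all $\psi_n$ and $\psi_n^*$ have a common bound. There are no poles if $\beta$ and $\gamma$ have none in $\nu_0+\Z$. For large $n$ the series $\psi_{-n}$ and $\psi_n^*$ are regular, and one of the following holds.

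(A) The series $\psi_n$ and $\psi_{-n}^*$ are regular for all large $n$.

(B) There are an integer $s$ and constants $\rho_n\ne0$ such that $2\nu_0+s$ is a centre and, for all large $n$, the series
$$\psi_n-\eps^{-1}\rho_n\bar\psi_{s-n}\qquad\mbox{and}\qquad\psi_{s-n}^*+\eps^{-1}\rho_n\bar\psi_n^*$$
are regular.}

\noindent{\bf Proof.} Choose $H\ge1$ such that $b_n$, $g_n$ and $1/g_n$ are regular for $|n|\ge H$. The $r_k$ satisfy (\ref{coef}), and each of them has finitely many poles. Induction on $k$ therefore shows that $\psi_n$ is regular for $n\le-H$. In the same way (\ref{drec}) shows that $\psi_n^*$ is regular for $n\ge H$. Put
$$T_n=\begin{pmatrix}x-b_n&-g_n\\1&0\end{pmatrix},\qquad v_n=\begin{pmatrix}\psi_{n+1}\\\psi_n\end{pmatrix},\qquad w_n=(\psi_n^*,\,-g_{n+1}\psi_{n+1}^*).$$
Then $v_n=T_nv_{n-1}$ and $w_{n-1}=w_nT_n$. This proves the first two assertions. With $M=T_H\cdots T_{-H}$ we have
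$$v_H=Mv_{-H-1},\qquad w_{-H-1}=w_HM.$$
If $M$ is regular, then (A) holds. So let $M$ have a pole of order $e\ge1$, and put $M_0=\overline{\eps^eM}$.

{\em The leading polar parts.} For $n\ge H$ put $\chi_n=\overline{\eps^e\psi_n}$. The sequence $(\bar\psi_{-n})_{n\ge H}$ is a minimal solution of its recurrence, and $M_0\ne0$. So by lemma 1(a), $(\chi_n)$ is a nonzero solution of (\ref{rec}) at the points $\nu_0+n$. Each $r_k$ has finitely many poles, so $\deg\chi_n-n\to-\infty$. Hence $(\chi_n)$ is minimal.

It follows that $\chi_H$ and $\chi_{H+1}$ are independent over $\C(x)$, so $\det M_0\ne0$. But $\det M=\prod_{|n|\le H}g_n$ does not depend on $x$. Thus $M_0$ is invertible over $\C[x]$, and
\begin{equation}\label{ord}
\prod_{|n|\le H}g_n\ \mbox{ has a pole of order exactly }2e.
\end{equation}
Lemma 1(b) gives $\chi_n=\rho_n\bar\psi_{s-n}$ for large $n$. Comparing the recurrences for the two sides, we find
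\begin{equation}\label{cmp}
\rho_n=\bar g_n\rho_{n-1},\qquad\bar b_n=\bar b_{s-n},\qquad\rho_{n+1}=\bar g_{s-n}\rho_n.
\end{equation}
Hence $2\nu_0+s$ is a centre.

The same argument applied to (\ref{drec}) gives $\overline{\eps^e\psi^*_{s'-n}}=\rho_n^*\bar\psi_n^*$ for large $n$, where $\rho_n^*\ne0$ and $2\nu_0+s'$ is a centre. Since $\gamma$ is not constant, $s'=s$. It remains to prove that $\rho_n^*=-\rho_n$ and $e=1$.

{\em The full polar parts.} For $n\ge H$ and $l\le-H$ put
$$\pi_n=\Gamma_n\frac{\psi_H}{\psi_H^*}\psi_n^*,\quad\Gamma_n=g_{H+1}\cdots g_n,\qquad
\pi_l^*=\Gamma_l^*\frac{\psi_{-H}^*}{\psi_{-H}}\psi_l,\quad\Gamma_l^*=g_{l+1}\cdots g_{-H}.$$
These satisfy the same recurrences as $\psi_n$ and $\psi_l^*$, respectively. The product $w_nv_n$ is independent of $n$. Its coefficients are rational functions of $\nu_0+n+\eps$, so they are constants.

Now $\psi_n-\pi_n$ equals $0$ for $n=H$ and $w_Hv_H/\psi_H^*$ for $n=H+1$. It is therefore regular for all $n\ge H$. Likewise $\psi_l^*-\pi_l^*$ is regular for all $l\le-H$.

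Take $l=s-n$ with $n$ large. Then $\Res\psi_n\psi_l^*=0$. Also $\Res\pi_n\pi_l^*=0$, because this product has degree at most $-2n+O(1)$. Expanding $\Res(\psi_n-\pi_n)(\psi_l^*-\pi_l^*)$, we obtain
\begin{equation}\label{UV}
\Gamma_nU_n+\Gamma_{s-n}^*V_n\equiv0\pmod{\eps^e},
\end{equation}
where
$$U_n=\Res\Big(\frac{\eps^e\psi_H}{\psi_H^*}\,\psi_n^*\psi_{s-n}^*\Big),\qquad
V_n=\Res\Big(\frac{\eps^e\psi_{-H}^*}{\psi_{-H}}\,\psi_n\psi_{s-n}\Big).$$
These residues involve only finitely many of the $r_k$ and $r_k^*$, the same ones for all $n$. So for large $n$ they are regular, and their Taylor coefficients in $\eps$ are rational functions of $n$.

The series $\overline{\eps^e\pi_n}=\chi_n$ begins with $\rho_nx^{s-n}$, and $\psi^*_{s-n}$ begins with $x^{n-s-1}$. Hence $\overline{\Gamma_nU_n}=\rho_n$. Similarly $\overline{\Gamma_{s-n}^*V_n}=\rho_n^*$. By (\ref{UV}) we get $\rho_n^*=-\rho_n$.

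Suppose that $e\ge2$. By (\ref{UV}), the logarithmic derivative of $\Gamma_n/\Gamma_{s-n}^*$ at $\eps=0$ equals that of $V_n/U_n$. So it is eventually rational in $n$. Its backward difference in $n$ is the logarithmic derivative at $\eps=0$ of
$$\frac{g_n}{g_{s-n+1}}=\frac{\gamma(\nu_0+n+\eps)}{\gamma(\nu_0+n-\eps)},$$
which is $2(\gamma'/\gamma)(\nu_0+n)$. Thus $\gamma'/\gamma$ is the difference of a rational function, and its residues on $\nu_0+\Z$ have sum zero. By (\ref{ord}) this sum is $-2e$. The contradiction shows that $e=1$, which proves lemma 2.

\vspace{3mm}

\noindent{\bf Sufficiency.} If $\kappa_n\ne0$ infinitely often, then $\kappa_n\psi(\sigma-n)=P_n-\psi(n)$ is a nonzero solution of the recurrence for large $n$. The comparison (\ref{cmp}) then shows that $\sigma$ is a centre. Fix a centre $\omega$ if there is one, taking $\omega=\sigma$ if $\sigma$ is a centre.

Let $\lambda$ be a nonconstant polynomial with the following two properties.
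\begin{itemize}
\item If there is a centre, then $\lambda(\omega-\nu)=\lambda(\nu)$.
\item For the coset $\Z$ (with $\nu_0=0$), and for each of the finitely many cosets $\nu_0+\Z$ containing a pole of $\beta$ or $\gamma$, the polynomial $\lambda$ vanishes at the points $\nu_0+n$ with $|n|\le H'$. The order of vanishing exceeds twice the bound in lemma 2.
\end{itemize}
Here $H'$ is a large integer. The conditions imposed on it below do not depend on $\lambda$.

Define rational functions $\ell_k$ by
$$\sum_k\ell_k(\nu)x^{\nu-k}=\sum_{j\ge0}\lambda(\nu-j)\,\psi(\nu-j)\Res\big(x^\nu\psi^*(\nu-j)\big),$$
and put $L=\sum_kx^{-k}\ell_k(\theta)$. Then $L\psi(\nu)=\lambda(\nu)\psi(\nu)$. In the local notation,
\begin{equation}\label{loc}
\ell_k(\nu_0+j+\eps)=\sum_{n\in\Z}\lambda(\nu_0+n+\eps)\,\big([x^{j-k}]\psi_n\big)\big([x^{-j-1}]\psi_n^*\big),
\end{equation}
and only finitely many terms are nonzero.

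On the cosets not listed above, every term of (\ref{loc}) is regular. On a listed coset the terms with $|n|\le H'$ vanish at $\eps=0$. In case (A) the other terms are regular. In case (B), for large $n$, the terms with indices $n$ and $s-n$ have at most simple poles. Their residues are opposite, because $\lambda(\nu_0+s-n)=\lambda(\nu_0+n)$. So, if $H'$ is large enough, all $\ell_k$ are polynomials.

Choose $n_0$ so large that the assumptions of the theorem hold for $n\ge n_0$, and that $\kappa_n=0$ for $n\ge n_0$ if $\sigma$ is not a centre. Then $LP_n=\lambda(n)P_n$ for $n\ge n_0$. It remains to treat the polynomials of low degree.

On the coset $\Z$ we are in case (A), since $\psi_n$ is regular for large $n$. So $X_{n,l}=\Res P_n\psi^*(l)$ is defined for all $n\ge0$ and all sufficiently negative $l$. We claim that for each fixed $n$ it vanishes when $l$ is sufficiently negative. For $n\ge n_0$ this follows from (\ref{HC}). For smaller $n$ it follows by downward induction from
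$$\gamma_nX_{n-1,l}=X_{n,l-1}+(\beta(l)-\beta_n)X_{n,l}+\gamma(l+1)X_{n,l+1}-X_{n+1,l},$$
because $\gamma_n\ne0$ for $n\ge1$.

Take $H'\ge n_0$ so large that $X_{n,l}=0$ whenever $n<n_0$ and $l<-H'$. For $n<n_0$, formula (\ref{loc}) gives
$$LP_n=\sum_{|l|>H'}\lambda(l)\,\psi(l)\Res\big(P_n\psi^*(l)\big)=0=\lambda(n)P_n,$$
since the terms with $l>H'$ vanish for reasons of degree. So $L$ is an eigenoperator, and it is tame by (\ref{ell}). This proves theorem 3.

\section{Proof of theorems 4 and 5}

{\bf Proof of theorem 4.} If $\deg A_i\le i-3$ for all large $i$, then $\ell_0,\ell_1,\ell_2$ are polynomials, and $\beta_n,\gamma_n$ are eventually rational. So we assume this rationality and derive a contradiction.

Let $q$ be the monic polynomial of least degree with $qv=0$, and put $r=\deg q$. Since $qu=q\mu$, for $n\ge r$ we have
$$qP_n=\sum_{|j|\le r}E_j(n)C_{n+j},\qquad E_r=1.$$

{\em Step 1: the $E_j$ are eventually rational.} Let $Q_n(x)=\langle u_t,P_n(t)/(x-t)\rangle$, a formal series of degree $-n-1$. Let $G_n$ be the corresponding series for $\mu$. Then $qQ_n=\sum_jE_j(n)G_{n+j}$. So $\xi_j=E_j(n)$ and $\xi_j'=E_j(n+1)$ solve the linear system
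\begin{equation}\label{sys}
\frac{Q_{n+1}}{Q_n}\sum_{|j|\le r}\xi_j\frac{G_{n+j}}{G_n}=\sum_{|j|\le r}\xi_j'\frac{G_{n+1+j}}{G_n}.
\end{equation}
By the continued fraction $Q_{n+1}/Q_n=\gamma_{n+1}/(x-\beta_{n+1}-Q_{n+2}/Q_{n+1})$ and its analogue for $G_n$, all coefficients of this system are rational functions of $n$, on a common half-line. It therefore suffices to show that its solution space has dimension one for each large $n$.

Given a solution, put $g=\sum_j\xi_jG_{n+j}/Q_n$, so that $\deg g\le r$. Both $gQ_n$ and $gQ_{n+1}$ belong to the module ${\cal M}=\C[x]+\C[x]G_0$. Running the recurrence backwards, down to $xQ_0=Q_1+\beta_0Q_0+h_0$, we find that $gQ_0\in{\cal M}$ and $g\in{\cal M}$.

The series $G_0$ diverges, because $\mu$ is positive with unbounded support. So $G_0$ is not algebraic over $\C(x)$. Moreover $Q_0-G_0$ is a rational function with denominator exactly $q$. It follows first that $g$ is a polynomial, and then that $q$ divides $g$. So $g$ is a constant multiple of $q$, as required.

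\vspace{2mm}

{\em Step 2: there is an eigenoperator of finite order.} Let $\psi_\mu$ be the series (\ref{psi}) of the Charlier polynomials. Its coefficients are polynomials and $\psi_\mu(n)=C_n$, as was shown after theorem 2. The series $\psi(\nu)=q^{-1}\sum_jE_j(\nu)\psi_\mu(\nu+j)$ satisfies (\ref{HC}) with $\kappa_n=0$. By theorem 3 there is a tame eigenoperator $L$. We use the notation of section 5, with an index $\mu$ for the Charlier case. Put
$$\Phi=\sum_jE_j(\nu)\frac{\psi_\mu(\nu+j)}{x^r\psi_\mu(\nu)},\qquad\mbox{so that}\qquad Y=Y_\mu+\frac{\theta\Phi}{\Phi}+r-\frac{\theta q}{q}.$$
Let $Y_k=[x^{-k}]Y$. By (\ref{y}) we have $\deg Y_k\le kd/2+1$, with equality infinitely often if $d>2$. The corresponding degree for $Y_\mu$ is at most $k+1$.

Let $\eta'\ge1$ be the least real number with $\deg E_{r-k}\le k\eta'$ for all $k$. With $\eta'$ in place of $\eta$, the series $\Phi$ has weight $0$.

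Suppose that $\eta'>1$. Then the symbol of $\Phi$ is a nonconstant polynomial in $\nu^{\eta'}/x$ with constant term $1$. Its logarithmic derivative has infinitely many nonzero terms. So $\deg Y_k\le k\eta'$ for large $k$, with equality infinitely often. This forces $d/2\ge\eta'>1$. But then $\deg Y_k=kd/2+1>k\eta'$ infinitely often, a contradiction.

Hence $\eta'=1$. It follows that $\deg Y_k\le k+1$, so $d=2$, and that $Y$ and $Y_\mu$ have the same symbol. For the Charlier polynomials $\beta_*=1$ and $\gamma_*=0$, which gives $F(t)=1-e^{-t}$. By theorem 2 and (\ref{F}), the operator $L$ has finite order and
$$L=b\,x^m\nabla^m+\mbox{terms of lower degree in }x.$$
So $L=\sum_h\alpha_h(x)S_h$ is a difference operator, and $\deg\alpha_{-m}=m$.

\vspace{2mm}

{\em Step 3: the contradiction.} Since $L=L^*$ and taking adjoints reverses the eigenvalues of $\ad$, we have $(\alpha_mS_m)^*=\alpha_{-m}S_{-m}$. Thus
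\begin{equation}\label{pear}
\langle u,\alpha_m(x)f(x+m)\rangle=\langle u,\alpha_{-m}(x)f(x)\rangle
\end{equation}
for all polynomials $f$. On the other hand,
$$\langle\mu,\alpha_m(x)f(x+m)\rangle=\langle\mu,\phi f\rangle,\qquad\phi(x)=a^{-m}x(x-1)\cdots(x-m+1)\,\alpha_m(x-m).$$
So the functional $(\phi-\alpha_{-m})\mu$ has finite support. No nonzero polynomial annihilates $\mu$, and therefore $\phi=\alpha_{-m}$.

Consequently $\alpha_m$ is a nonzero constant, and (\ref{pear}) holds with $v$ in place of $u$. Then the support of $v$ contains its own translate by $m$. This is impossible for a nonempty finite set, which proves theorem 4.

\vspace{3mm}

\noindent{\bf Proof of theorem 5.} For $u$ we have $d=2$. We first note that $\beta_*^2\ne4\gamma_*$. Otherwise $F(t)=t-\beta_*t^2/2$, and the left-hand side of (\ref{F}) would be a nonconstant polynomial. For a difference operator, however, it is a linear combination of exponentials.

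Suppose that two nonzero values of $N$ give tame eigenoperators. Put $y_n=P_n(c)$ and $k_n=K_n(c,c)$. No two consecutive $y_n$ vanish. For both values of $N$, the coefficients of $x^{n-1}$ and $x^{n-2}$ in $P_n-P_n^N$ are eventually rational.

If $y_n=0$ infinitely often, then by (\ref{mass}) these two coefficients vanish for all large $n$. For a large $n$ with $y_n\ne0$ this gives $y_{n-1}=y_{n-2}=0$, which is impossible. So $y_n\ne0$ for large $n$.

By (\ref{mass}), the sequence
$$\Big(\frac1N+k_{n-1}\Big)\frac{h_{n-1}}{y_ny_{n-1}}$$
is eventually rational for both values of $N$. Hence so are $y_ny_{n-1}/h_{n-1}$ and $k_n$. The same then holds for $y_n^2/h_n=k_n-k_{n-1}$ and for $z_n=y_{n+1}/y_n$.

The quotient of consecutive terms of $y_n^2/h_n$ tends to $1$, that is, $z_n^2/\gamma_{n+1}\to1$. So $z_n/n$ has a limit $z$ with $z^2=\gamma_*$. Dividing $c=z_n+\beta_n+\gamma_n/z_{n-1}$ by $n$, we get $2z+\beta_*=0$. Then $\beta_*^2=4\gamma_*$, a contradiction. This proves theorem 5.

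\section{Some remarks}

The bound $i-2$ in theorem 4 is within one of the best possible, since the eigenoperator with $\lambda_n=n$ always has $\deg A_i\le i-1$ for $i\ge2$. For the polynomials of \cite{BK}, with $N>0$, formula (\ref{mass}) gives
$$[x^{n-1}](P_n^N-C_n)=\frac{Na^n}{(n-1)!\,\big(1+N\sum_{j<n}a^j/j!\big)}.$$
This is positive and decays faster than any power of $n$, so $p_1$ is not eventually rational. Hence in that case every eigenoperator has $\deg A_i\ge i-1$ infinitely often, which is sharp. We have not decided whether $i-1$ is the correct bound for every $v$.

Formula (\ref{F}) gives the extremal leading coefficients explicitly. For example, if $\beta_n=0$, $\gamma_n=n^3$ and $\lambda_n=n$, then the coefficient of $x^{(i+2)/3}$ in $A_i$ is the $i$th Taylor coefficient of the elliptic function $F(t)=t-t^4/2+\cdots$ defined by $F'^2=1-4F^3$.

Theorem 3 is a criterion and not a list of parameters. Its second term is needed already for the Chebyshev polynomials $P_n=z^n+z^{-n}$, $n\ge1$, where $x=z+z^{-1}$ and $\psi(\nu)=z^\nu$.

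\end{document}
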